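\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathbf T}
\newcommand{\K}{\mathcal K}
\newcommand{\ub}{\underline u}
\newcommand{\pa}{\partial}
\newcommand{\gf}{g_{\mathrm f}}
\newcommand{\ga}{g_{\mathrm a}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}

\title{Exact solutions and curvature blowup from short-pulse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaffe constructed a formal solution of the Einstein vacuum equations with short-pulse data, up to a hypersurface $\{\digamma=0\}$ inside the trapped region. He conjectured that its rescaled curvature always blows up there, and that it is the expansion of an exact solution. We show that the curvature blows up if and only if the pulse is not linear in the advanced time. We also give a formula for the Kasner exponents, up to a discrete ambiguity, for arbitrary polarization. We construct the exact solution for all data, down to $\digamma=\delta^\kappa$, where $\delta$ is the length of the pulse and the range of $\kappa$ is explicit. For polarized axisymmetric pulses that return to zero, we prove that a curvature singularity forms for each small $\delta$.
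\end{abstract}

\section{Introduction}

\subsection{Background and main results}

We consider the four-dimensional vacuum equations $\Ric(g)=0$ with the short-pulse data of Christodoulou \cite{C}, in the form used by Jaffe \cite{J}. The coordinates are $0\le u<1$, $0\le\ub\le\delta$ and $\theta\in S^2$. The data are Minkowskian on the incoming cone $\{\ub=0\}$. On the outgoing cone $\{u=0\}$, the spheres have the conformal class of $\mathring{\slashed g}\exp(\sqrt\delta\,\T(\ub/\delta))$, where $\mathring{\slashed g}$ is the round metric. The \emph{short-pulse tensor} $\T(v,\theta)$, $0\le v\le1$, is any smooth, symmetric, tracefree $(1,1)$ tensor with $\T(0,\cdot)=0$. Set
\[
\rho=1-u,\qquad v=\ub/\delta,\qquad \xi=\sqrt\rho,\qquad \eta=\sqrt\delta/\rho .
\]
Then $\delta=\xi^4\eta^2$, so $\{\delta=0\}$ consists of two faces, $\mathbf{bf}=\{\eta=0\}$ and $\mathbf{if}=\{\xi=0\}$. With a prime denoting $\pa_v$, define $J(v,\theta)$ and $\digamma$ by
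\[
J''=\tfrac14\Tr(\T'^2),\qquad J|_{v=0}=J'|_{v=0}=0,\qquad \digamma=4(1-\eta^2J).
\]
Our starting point is the following result.

\begin{thm}[Jaffe {\cite[\S\S4.3--4.4]{J}}]\label{thm:J}
On $\{\digamma>0\}$, for small $\delta$, there is a family of metrics in double-null gauge,
\begin{equation}\label{eq:gauge}
\gf=-4\Omega^2\,du\,d\ub+\rho^2\slashed k(d\theta-\xi\eta V\,dv,\ d\theta-\xi\eta V\,dv),
\end{equation}
which induces the short-pulse data and whose Ricci tensor vanishes to infinite order at $\xi=0$, $\eta=0$, $u=0$ and $v=0$. The components $\Omega,\slashed k,V$ are smooth up to $\eta=0$ and polyhomogeneous at $\xi=0$, with terms $\xi^j\log^l\xi$, $j,l\in\mathbb N_0$, and no logarithm for $j=0$. At $\xi=0$ we have
\[
V=0,\qquad \Omega=\Omega_0,\qquad \slashed k=\tfrac14\digamma\gamma,
\]
where $\gamma$ has the round area form. The equations determine $(\Omega_0,\gamma)$ uniquely from the conditions $(\Omega_0,\gamma)=(1,\mathring{\slashed g})$ on $\{v=0\}\cup\{\eta=0\}$ and $\pa_\eta\gamma|_{\eta=0}=\mathring{\slashed g}\T$.
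\end{thm}

Let $\K=|\Riem|^2$ be the Kretschmann scalar and put $\tilde\K=\xi^{12}\K(\gf)|_{\mathbf{if}}$. Jaffe proved that $\tilde\K\gtrsim\digamma^{-3}$ near part of $\{\digamma=0\}$ when $\T=\psi(v)\T_0(\theta)$ and $\psi$ is concentrated in a very short interval. He made the following conjectures \cite[\S\S1.1--1.2]{J}.
\begin{itemize}
\item[(A)] For every nontrivial $\T$, the function $\tilde\K$ is unbounded near some point of $\{\digamma=0\}$.
\item[(B)] There is an exact polyhomogeneous solution near $\mathbf{bf}\cup(\mathbf{if}\cap\{\digamma>0\})$, and its curvature blows up at $\{\digamma=0\}$.
\end{itemize}

Our first theorem settles (A). We identify $\mathbf{if}\cap\{\digamma=0\}$ with $\Sigma=\{(v,\theta):J>0\}$. The \emph{past cone} of $p=(v_0,\theta)\in\Sigma$ is the set $C_p=\{v\le v_0,\ \eta\le J(v_0,\theta)^{-1/2}\}$ at the angle $\theta$. In an oriented orthonormal frame write $\T=\left(\begin{smallmatrix}q_1&q_2\\q_2&-q_1\end{smallmatrix}\right)$ and $q=q_1+iq_2$, so that $J''=\frac12|q'|^2$. Consider the linear system
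\begin{equation}\label{eq:ZS}
F'=-\frac{\bar q'}{2\sqrt{\lambda-J}}\,G,\qquad G'=\frac{q'}{2\sqrt{\lambda-J}}\,F,\qquad (F,G)|_{v=0}=(1,0),
\end{equation}
and let $\fm(p)$ be the value of $F$ at $v=v_0$ when $\lambda=J(v_0,\theta)$.

\begin{thm}\label{thm:A}
Let $\T$ be any short-pulse tensor.
\begin{enumerate}
\item[(i)] As $\digamma\to0$ in $C_p$, the metric at $\mathbf{if}$ approaches the Kasner metric with exponents
\[
\frac{(w^2-1,\ 2-2w,\ 2+2w)}{w^2+3},
\]
in the sense of Proposition~\ref{prop:vel}. The asymptotic velocity $w=w(p)\ge0$ satisfies
\begin{equation}\label{eq:formula}
|\cos(\pi w/2)|=|\fm(p)|.
\end{equation}
If $w\ne1$, and in particular if $\fm(p)\ne0$, then $\tilde\K\gtrsim\digamma^{-3}$ and $\tilde\K=\digamma^{-3-w^2+o(1)}$ as $\digamma\to0$ in $C_p$.
\item[(ii)] If $\T=v\T_0(\theta)$, then $\tilde\K\equiv0$. For every other $\T$, the set $\{\fm\ne0\}$ is a nonempty open subset of $\Sigma$.
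\item[(iii)] For a residual set of $\T$ in the $C^\infty$ topology, $\{\fm\ne0\}$ is dense in $\Sigma$, so $\tilde\K$ is unbounded near every point of $\Sigma$.
\end{enumerate}
\end{thm}

Thus (A) is false as stated, and the linear pulses are the only counterexamples. It holds for every nonzero pulse that matches smoothly onto Minkowski data at $v=0$.

Our second theorem gives the exact solution, in a region that approaches $\{\digamma=0\}$ at a polynomial rate. Put
\[
\kappa_*(w)=\frac1{(1+w)(3-w)}\quad(w\le1),\qquad \kappa_*(w)=\frac1{(1+w)^2}\quad(w\ge1).
\]
Let $g_0=-4\Omega_0^2\,du\,d\ub+\frac14\rho^2\digamma\gamma$ be the leading-order metric, $\nabla$ its connection, and $\ell=\delta^{3/4}\Omega_0\digamma$. We measure tensors in the Riemannian metric obtained from $g_0$ by replacing $-4\,du\,d\ub$ with $\delta^{3/2}(ds^2+dv^2)$, where $s=1/\eta$.

\begin{thm}\label{thm:B}
Let $\T$ be any short-pulse tensor and let $0<\eta_1<\infty$. Let $\kappa(v,\theta)>0$ be smooth, with $\kappa<\kappa_*(w)$ on $\Sigma\cap\{\eta\le\eta_1\}$. For small $\delta$ there is a smooth solution $g$ of $\Ric(g)=0$, in double-null gauge and with the short-pulse data, on
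\[
D_\delta=\{u\ge0,\ 0\le v\le1,\ \eta\le\eta_1,\ \digamma\ge\delta^\kappa\}.
\]
On compact subsets of $\{\digamma>0\}$, the difference $g-\gf$ and all its derivatives, including those in $\delta$, are $O(\delta^\infty)$. Moreover, there is $c>0$ such that
\begin{equation}\label{eq:close}
\ell^n|\nabla^n(g-g_0)|\le C_n\delta^c\quad\text{on }D_\delta\cap\{\digamma\le1\},\qquad n=0,1,2,\dots
\end{equation}
If $p\in\Sigma\cap\{\eta\le\eta_1\}$ and $w=w(p)\ne1$, then $\K(g)=\delta^{-3-\kappa(p)(3+w^2)+o(1)}$ on $C_p\cap\{\digamma=\delta^\kappa\}$.
\end{thm}

The function $w$ is upper semicontinuous, so small constants $\kappa$ are always admissible. For each $w<1$, the bound $\kappa_*(w)$ is optimal for \eqref{eq:close} (Proposition~\ref{prop:sharp}).

By uniqueness, the solutions for different $\eta_1$ fit together to a polyhomogeneous solution on a neighbourhood of $\mathbf{bf}\cup(\mathbf{if}\cap\{\digamma>0\})$. A neighbourhood of the rest of the incoming cone is supplied by \cite{Luk}. This proves the existence statement of (B). Theorem~\ref{thm:A} then decides exactly when the rescaled curvature of this solution blows up at $\Sigma$.

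These results concern the limit $\delta\to0$. One would like a singularity for each fixed $\delta$, and we obtain one under a symmetry assumption. Let $(\vartheta,\varphi)$ be spherical coordinates. We say that $\T$ is \emph{polarized} over an open band $\{\vartheta\in I\}$, away from the poles, if there $\T=\psi(v,\vartheta)\diag(-1,1)$ in the frame $(\pa_\vartheta,\pa_\varphi/\sin\vartheta)$. Outside the band $\T$ is arbitrary. For $p=(v_0,\theta)\in\Sigma$ over the band, set
\begin{equation}\label{eq:abel}
a(p)=\frac1\pi\int_0^{v_0}\frac{\psi'(v)\,dv}{\sqrt{J(v_0)-J(v)}} .
\end{equation}

\begin{thm}\label{thm:C}
Suppose that $\T$ is polarized over a band, and that $a(p)\in(-3,0)\setminus\{-1\}$ for some $p$ with $v_0<1$. For every small $\delta$, the maximal development of the short-pulse data contains a point $o$ such that every future inextendible timelike curve from $o$ has finite length and $\K\to\infty$ along it. The point $o$ may be taken arbitrarily close to $p$ in the coordinates $(v,\eta,\theta)$. Such a $p$ exists whenever $\psi\not\equiv0$ and $\psi(1,\cdot)=0$.
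\end{thm}

Without symmetry, we do not prove blowup for fixed $\delta$. The heuristics of \cite{BKL} predict infinitely many Kasner transitions there, and Theorem~\ref{thm:B} describes only the epoch before the first. We also do not treat the limit $\eta\to\infty$, and we do not claim that $\kappa_*$ is optimal for $w\ge1$.

\subsection{Aspects of the proof}

At each angle, the metric at $\mathbf{if}$ is plane symmetric and $\gamma$ is a wave map into the hyperbolic plane. This equation has a Lax pair. If the spectral parameter is placed at $p$, the Lax connection is unitary throughout $C_p$. Comparing its holonomy along $\eta=0$ with its holonomy near $p$ gives \eqref{eq:formula}. If $\fm$ vanishes identically, then $F^2$ continues across its branch cut in $\lambda$, and Liouville's theorem forces $\T$ to be linear.

For Theorem~\ref{thm:B}, we show that Jaffe's series remains asymptotic down to $\digamma=\delta^\kappa$. Its sum solves the equations up to $O(\delta^\infty)$. The region can be crossed in $O(\log(1/\delta))$ steps of the local theory, each costing a constant factor, so the error can be removed.

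For Theorem~\ref{thm:C}, we pass to a solution of the Einstein--scalar field equations with a proportional Weyl tensor, and apply a theorem of Franco-Grisales \cite{FG}.

\subsection{Related work}

Christodoulou's theorem covers $\rho\ge\mathrm{const}$. Reiterer--Trubowitz \cite{RT} and An--Luk \cite{AL} reach the scale $\rho\sim\sqrt\delta$, with $\eta$ small. The first arXiv version of \cite{RT} also outlines an expansion intended to reach any fixed distance from the expected singularity. This anticipates the part $\digamma\ge\mathrm{const}$ of Theorem~\ref{thm:B}, for which Jaffe likewise suggested using Rendall's reduction \cite{Re}. Recent work on short pulses, such as \cite{CK,Li}, concerns trapped surfaces.

The existence of the asymptotic velocity, and curvature blowup when it differs from $1$, are due to Ringstr\"om \cite{Ri} for Gowdy spacetimes. We include a short proof of the version we need. For collinearly polarized colliding waves, Yurtsever \cite{Y} expressed the Kasner exponents in terms of the data, and \eqref{eq:abel} is a formula of that kind. The Lax pair goes back to Belinskii--Zakharov \cite{BZ}, and its monodromy was applied to the characteristic problem in \cite{HE,AG,LM}. To our knowledge, \eqref{eq:formula} and the rigidity statement are new.

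Stability of singularities under polarized $U(1)$ symmetry was proved near Schwarzschild in \cite{AF} and near Kasner in \cite{FRS,D}. Localized results with a scalar field are in \cite{BOZ,FG}. Kehle--Unger \cite{KU} obtained a spacelike singularity in vacuum collapse by gluing to an exact Schwarzschild region. The passage from vacuum to scalar field solutions that we use is Buchdahl's \cite{Bu}.

\subsection{Notation}

We write
\[
s=1/\eta,\qquad \epsilon=\delta^{1/4},\qquad r=s^2-J=\tfrac14s^2\digamma,\qquad \tau=-\log r .
\]
We use local coordinates on $S^2$ in which the round area form is $d\theta^1d\theta^2$. Then $\gamma$ takes values in the space $\mathbb H$ of positive unimodular $2\times2$ matrices. Its metric $\frac12\Tr(\gamma^{-1}d\gamma)^2$ has curvature $-1$, and $D$ and $\Rm$ denote its connection and curvature. We extend $\T$ smoothly past $v=1$; by rescaling $v$, Theorem~\ref{thm:J} applies to the extension. The letters $c,\varsigma$ denote small positive constants and $C$ a large one, all independent of $\delta$.

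\subsection{Outline of the paper}

Section~\ref{sec:A} proves Theorem~\ref{thm:A}. Section~\ref{sec:series} estimates the formal series near $\Sigma$, and Section~\ref{sec:B} proves Theorem~\ref{thm:B}. Section~\ref{sec:C} treats polarized data.

\section{Curvature blowup for arbitrary data}\label{sec:A}

\subsection{Preliminaries}

With $h=s^2\slashed k$ and $b=s^{-1/2}V$, formula \eqref{eq:gauge} becomes
\begin{equation}\label{eq:scaled}
\delta^{-3/2}\gf=4\Omega^2\,ds\,dv+\epsilon^{-2}h(d\theta-\epsilon b\,dv,\ d\theta-\epsilon b\,dv).
\end{equation}
Fix an angle $\theta$ and use angular coordinates $\theta+\epsilon Y$. As $\delta\to0$, the right side converges smoothly to the vacuum metric
\[
g_\theta=4\Omega_0^2\,ds\,dv+h_0(dY,dY),\qquad h_0=r\gamma .
\]
In particular $\tilde\K=s^6\K(g_\theta)$.

Consider a metric $4\Omega^2ds\,dv+h(dY-b\,dv,dY-b\,dv)$ with coefficients independent of $Y$, and write $h=R\Gamma$ with $\Gamma\in\mathbb H$. Modulo terms quadratic in $b$, the vacuum equations include the following (see \cite[\S2.3]{J}):
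\begin{subequations}\label{eq:E}
\begin{gather}
R_{sv}=0,\qquad D_s(R\Gamma_v)+D_v(R\Gamma_s)=0,\label{eq:E1}\\
R_s\,\pa_s\log\Omega^2=R_{ss}-\frac{R_s^2}{2R}+\frac R2|\Gamma_s|^2,\label{eq:E2}\\
\pa_s(R\Omega^{-2}h\,\pa_sb)=0.\label{eq:E3}
\end{gather}
\end{subequations}
For $b=0$, equation \eqref{eq:E2} also holds with $v$ in place of $s$.

Let $v^*$ be the largest number such that $\T(\cdot,\theta)=0$ on $[0,v^*]$. For $v\le v^*$ the map $\gamma$ is constant, and for $v>v^*$ we have $J,J'>0$. There we use the coordinates $x=J(v)$ and $y=s^2$, so that $r=y-x$ and
\[
g_\theta=4N^2dx\,dy+r\gamma,\qquad N^2=\frac{\Omega_0^2}{2sJ'} .
\]
Put $A=r\gamma_x$ and $B=r\gamma_y$. The equations become
\begin{gather}
2rD_x\gamma_y+\gamma_x-\gamma_y=0,\qquad\text{that is,}\qquad -rD_yA=rD_xB=-\tfrac12(A+B),\label{eq:AB}\\
r\pa_x\log N^2=\tfrac12(1-|A|^2),\qquad -r\pa_y\log N^2=\tfrac12(1-|B|^2).\label{eq:N}
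\end{gather}
The operators $r\pa_x$ and $-r\pa_y$ are $d/d\tau$ along the two families of future-directed null rays.

\subsection{The asymptotic velocity}

\begin{prop}\label{prop:vel}
Let $p=(v_0,\theta)\in\Sigma$ and $\lambda=J(v_0,\theta)$. There is $w=w(p)\ge0$ such that, as $r\to0$ in $C_p=\{x\le\lambda\le y\}$,
\begin{equation}\label{eq:vel}
|A|\to w,\qquad |A+B|+r|D_xA|+r|D_yB|\to0 .
\end{equation}
If $w_1>w$, then $|A|,|B|\le w_1$ on a set of the form
\begin{equation}\label{eq:nbhd}
\mathcal N=\{x\le\lambda+\varsigma,\ y\ge\lambda-\varsigma,\ 0<r\le r_0,\ |\theta'-\theta|\le\varsigma\}.
\end{equation}
In particular $w$ is upper semicontinuous. The convergence in \eqref{eq:vel} is uniform on any compact subset of $\Sigma$ on which $w$ is continuous.
\end{prop}

\begin{proof}
Let $M(\tau)$ be the maximum of $\max(|A|,|B|)$ over the slice of $C_p$ at time $\tau$. Backward rays stay in $C_p$, so \eqref{eq:AB} gives
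\[
M(\tau)\le e^{-(\tau-\tau_0)/2}M(\tau_0)+\frac12\int_{\tau_0}^\tau e^{-(\tau-\tau')/2}M(\tau')\,d\tau' .
\]
By Gronwall's inequality, $M$ is nonincreasing. Let $w$ be its limit. Choose $r_0$ so that $M<w_1$ at $r=r_0$. The same bound holds on a slightly larger slice and at nearby angles, and the same argument propagates it to $\mathcal N$.

Differentiating \eqref{eq:AB} in $x$, we find for $A_1=rD_xA$ that
\begin{equation}\label{eq:A1}
-rD_yA_1=-\tfrac32A_1-\tfrac14(A+B)-\Rm(A+B,A)A .
\end{equation}
The symmetric equation holds for $B_1=rD_yB$. Hence $A_1,B_1$ are bounded, and they tend to zero once $A+B$ does.

The functions $e_1=|A|^2$, $e_2=|B|^2$ and $e_3=-\langle A,B\rangle$ are therefore uniformly Lipschitz in $\tau$ and $\sigma=(y-\lambda)/r\in[0,1]$. Take any locally uniform limit of their translates as $\tau\to\infty$. It is defined on an infinite cone, and on every slice the maximum of $\max(e_1,e_2)$ is $w^2$. It satisfies $e_3^2\le e_1e_2$, and $de_i/d\tau=e_3-e_i$ along the corresponding family of rays, for $i=1,2$. Thus
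\[
e_i(\tau)=\int_{-\infty}^\tau e^{\tau'-\tau}e_3\,d\tau' .
\]
If $e_i=w^2$ at some point, then $e_3=w^2$, and hence $e_1=e_2=w^2$, along the whole backward ray. Repeating this with the other family gives the same equalities on the whole past of the point. Every slice contains such a point, and their pasts exhaust the interior of the cone. So every limit has $e_1=e_2=e_3=w^2$, which proves \eqref{eq:vel}.

Finally, $M(\tau)$ depends continuously on $p$. Where $w$ is continuous, Dini's theorem shows that $M\to w$ uniformly on compact sets, and the compactness argument applies with $p$ varying.
\end{proof}

We can now compute the curvature. At a given point, rescale $x,y$ by $r$, rescale $g_\theta$ by $(Nr)^{-2}$, and normalize $Y$ linearly. By \eqref{eq:AB} and \eqref{eq:N}, the $2$-jet of the resulting metric is a continuous function of $A,B,A_1,B_1$. By \eqref{eq:vel} it approaches, up to rotations in $Y$, the $2$-jet of
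\begin{equation}\label{eq:kasner}
r^{(w^2-1)/2}(dz^2-dr^2)+r^{1+w}dY_1^2+r^{1-w}dY_2^2,\qquad z=x+y .
\end{equation}
This is the Kasner metric of Theorem~\ref{thm:A}, with proper time $t=4r^{(w^2+3)/4}/(w^2+3)$. A Kasner metric with exponents $p_i$ has $\K=-16p_1p_2p_3t^{-4}$. Therefore, in $C_p$,
\begin{equation}\label{eq:K}
(Nr)^4\K(g_\theta)\to\tfrac14(w^2-1)^2(w^2+3).
\end{equation}
By \eqref{eq:N}, $N^2\lesssim r^{-1/2}$ and $N^2=r^{(w^2-1)/2+o(1)}$. This proves Theorem~\ref{thm:A}(i), except for \eqref{eq:formula}.

\subsection{A formula for the velocity}\label{sec:lax}

Fix an oriented orthonormal frame on $\mathbb H$. Then $d\gamma$ is a complex-valued one-form and $D=d+i\alpha$, where $d\alpha=\frac i2d\gamma\wedge\overline{d\gamma}$. On $C_p$ define
\[
\varpi=\mu\,\gamma_v\,dv-\mu^{-1}\gamma_\eta\,d\eta,\qquad \mu=\sqrt{\frac{s^2-\lambda}{\lambda-J}},\qquad
\mathcal A=\frac12\begin{pmatrix}i\alpha&-\bar\varpi\\ \varpi&-i\alpha\end{pmatrix}.
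\]
We claim that the $SU(2)$ connection $d-\mathcal A$ is flat. The diagonal part of $d\mathcal A=\mathcal A\wedge\mathcal A$ follows from $\varpi\wedge\bar\varpi=-d\gamma\wedge\overline{d\gamma}$. The off-diagonal part is $D\varpi=0$. This is trivial for $v\le v^*$. For $v>v^*$, put $S=\sqrt{(y-\lambda)(\lambda-x)}$. Then $\mu+\mu^{-1}=r/S$ and $\pa_y\mu=-\pa_x\mu^{-1}=1/(2S)$, so
\[
D\varpi=-\frac1{2S}\,(2rD_x\gamma_y+\gamma_x-\gamma_y)\,dx\wedge dy=0 .
\]

The set $C_p$ is a rectangle in $(v,\eta)$. Remove its corner $\{r<\varrho\}$. On what remains, $\mathcal A$ is smooth up to the boundary, provided we use $\sqrt{\lambda-x}$ and $\sqrt{y-\lambda}$ as coordinates near the edges $x=\lambda$ and $y=\lambda$. The form $\varpi$ pulls back to zero on these two edges and on $v=0$. Parallel transport along these three edges is therefore diagonal and unitary. By flatness, the transports along the two remaining edges have $(1,1)$ entries of equal modulus.

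On the edge $\eta=0$ we have $\alpha=0$ and, for a suitable frame, $\varpi=q'\,dv/\sqrt{\lambda-J}$. Transport is then given by \eqref{eq:ZS}, and the entry is $\fm(p)$.

Parametrize the edge $r=\varrho$ by $\sigma\in[0,1]$, and use a parallel frame along it. This changes the entry only by a phase. Here $\mu=\sqrt{\sigma/(1-\sigma)}$. By \eqref{eq:vel} and \eqref{eq:AB}, we have $A=A_0+o(1)$ and $B=-A_0+o(1)$ as $\varrho\to0$, where $A_0$ is constant along the edge and $|A_0|=w$. Thus
\begin{equation}\label{eq:edge}
\varpi=(\mu A-\mu^{-1}B)\,d\sigma=\frac{(A_0+o(1))\,d\sigma}{\sqrt{\sigma(1-\sigma)}} .
\end{equation}
Since $\int_0^1d\sigma/\sqrt{\sigma(1-\sigma)}=\pi$, the entry tends to $\cos(\pi w/2)$. This proves \eqref{eq:formula}.

\subsection{Rigidity}

\begin{prop}\label{prop:rigid}
Fix $\theta$ with $v^*<1$. If $\fm(\cdot,\theta)=0$ on $(v^*,1]$, then $\T(v,\theta)=v\T'(0,\theta)$.
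\end{prop}

\begin{proof}
Fix $v_1\in(v^*,1]$ and put $X=J(v_1)$. Let $F(\lambda)$ be the value at $v_1$ of the solution of \eqref{eq:ZS}, for complex $\lambda$ and with the principal square root. Changing the sign of the root changes only the sign of $G$. Hence $F$ is holomorphic on $\mathbb C\setminus[0,X]$. Iterating \eqref{eq:ZS} twice gives
\begin{equation}\label{eq:infty}
F=1-\frac1{4\lambda}\int_0^{v_1}\bar q'q\,dv+O(\lambda^{-2}),\qquad\lambda\to\infty .
\end{equation}

Let $\lambda=J(v_0)\in(0,X)$. Since $J'(v_0)>0$, the coefficients of \eqref{eq:ZS} have limits in $L^1$ at $\lambda\pm i0$, locally uniformly in $\lambda$. The two limiting systems agree on $[0,v_0]$, and by hypothesis their common solution has $F=0$ at $v_0$. On $[v_0,v_1]$ their coefficients are opposite, so their solutions are related by $(F,G)\mapsto(-F,G)$. Thus $F(\lambda+i0)=-F(\lambda-i0)$, and $F^2$ is holomorphic across $(0,X)$. It is bounded near $X$, so it is holomorphic on $\mathbb C\setminus\{0\}$. Also $F^2(X)=\fm(v_1,\theta)^2=0$.

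We next bound $F$ near $0$. As $|q'|=\sqrt{2J''}$, Gronwall's inequality gives
\[
\log|F(\lambda)|\le\frac1{\sqrt2}\int_0^{v_1}\Big(\frac{J''}{|\lambda-J|}\Big)^{1/2}dv .
\]
Suppose that $0<d\le\operatorname{dist}(\lambda,[0,X])$ and $d$ is small. Apply the Cauchy--Schwarz inequality separately on $\{J'\le d\}$ and $\{J'>d\}$. The integral is at most
\[
1+\Big(\int_{J'>d}\frac{J''}{J'}\,dv\Big)^{1/2}\Big(\int_0^X\frac{dx}{|\lambda-x|}\Big)^{1/2}.
\]
The first integral is at most $\log(C/d)$. The second is at most $2\log(C/d)$ if $d=|\operatorname{Im}\lambda|$, and at most $\log(C/d)$ if $\lambda=-d$. So, near $0$,
\begin{equation}\label{eq:growth}
|F^2|\lesssim|\operatorname{Im}\lambda|^{-2},\qquad\text{and}\qquad |F^2|\lesssim|\lambda|^{-\sqrt2}\ \text{ for }\lambda<0 .
\end{equation}

Write $F^2=\sum_{n\ge0}c_n\lambda^{-n}$, with $c_0=1$. On the circle $|\lambda|=\varrho$ we have $|\lambda^2-\varrho^2|=2\varrho|\operatorname{Im}\lambda|$, so $(\lambda^2-\varrho^2)^2F^2=O(\varrho^2)$ there. Cauchy's estimate gives
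\[
c_{n+4}-2\varrho^2c_{n+2}+\varrho^4c_n=O(\varrho^{n+2}),\qquad n\ge0 .
\]
Letting $\varrho\to0$, we see that $0$ is at worst a pole. By the second bound in \eqref{eq:growth}, its order is at most one. Since $F^2(X)=0$, we conclude that $F^2=1-X/\lambda$.

Comparison with \eqref{eq:infty} gives $\int_0^{v_1}\bar q'q\,dv=2J(v_1)$. As $v_1$ was arbitrary, $\bar q'q=2J'>0$ on $(v^*,1]$. Differentiating and using $2J''=|q'|^2$, we obtain $\bar q''q=0$, so $q''=0$ there. Thus $q$ is a nonzero multiple of $v-v^*$ for $v>v^*$, and smoothness forces $v^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) and (iii)]
Suppose that $\T=v\T_0$, and let $\pm2k$ be the eigenvalues of $\T_0(\theta)$. Then $J=k^2v^2$. In an orthonormal eigenframe, consider
\[
4\,ds\,dv+(s+kv)^2dY_1^2+(s-kv)^2dY_2^2 .
\]
If $k\ne0$, then $4k\,ds\,dv=(d(s+kv))^2-(d(s-kv))^2$, so this metric is a product of two flat surfaces. It is also flat if $k=0$. It satisfies the conditions of Theorem~\ref{thm:J}, so it equals $g_\theta$, and $\tilde\K=0$.

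For general $\T$, substitute $v=v_0(1-\sigma^2)$ in \eqref{eq:ZS}. The result is a regular system on $0\le\sigma\le1$, because $(J(v_0)-J(v))/\sigma^2$ is smooth and positive. Thus $\fm$ is continuous in $(p,\T)$, and it is real analytic in $v_0$ if $\T$ is polynomial in $v$. Together with Proposition~\ref{prop:rigid}, continuity proves (ii).

For (iii), fix a ball in $(0,1)\times S^2$. The set of $\T$ for which $J>0$ and $\fm\ne0$ at some point of the ball is open. By Proposition~\ref{prop:rigid} and analyticity, it contains every $\T$ that is polynomial in $v$ and is not linear at the angle of the centre. So it is also dense. Now intersect over a countable base of balls.
\end{proof}

\section{Behaviour of the formal series at $\digamma=0$}\label{sec:series}

\subsection{Statement of the estimate}

Since $\xi=\epsilon\sqrt s$, the components in \eqref{eq:scaled} have an expansion
\begin{equation}\label{eq:series}
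(\Omega,h,b)\sim\phi_0+\sum_{j\ge1}\sum_{l\le l_j}\epsilon^j\log^l\!\epsilon\;\phi_{j,l}(s,v,\theta),\qquad\phi_0=(\Omega_0,h_0,0).
\end{equation}
Its coefficients are smooth on $\{r>0\}$, and it solves the vacuum equations as a formal series.

Fix $p\in\Sigma$ and numbers $\bar w>w_1>w(p)$, and let $\mathcal N$ be as in \eqref{eq:nbhd}. Put
\[
\beta=\frac1{4\kappa_*(\bar w)},\qquad m=\max(1,\beta).
\]
Then $\beta\ge3/4$ and $m>w_1$. For $0\le k\le w_1$ we have
\begin{equation}\label{eq:rates}
\tfrac14(1+k)(3-k)\le\min(1,\beta),\qquad \tfrac14(1+k)(3-k)<\beta,\qquad \tfrac14(k+3)(k-1)<\beta .
\end{equation}

For $\phi=(\dot\Omega,\dot h,\dot b)$ set $\|\phi\|=|\dot\Omega|/\Omega_0+|\dot h|_{h_0}+|\dot b|_{h_0}/\Omega_0$. We write $\phi\in S^\nu$ if
\[
\|\pa_{s,v}^i\pa_\theta^n\phi\|\lesssim r^{-\nu-i-mn}\quad\text{on }\mathcal N,\ \text{for all }i,n,
\]
with derivatives taken componentwise. We use the same notation for scalars, for sections of $\gamma^*T\mathbb H$, and for covectors $\zeta$ with the norm $\Omega_0|\zeta|_{h_0}$. Since $m\ge1$, we may equally use the coordinates $(x,y,\theta)$, in which $r$ is independent of $\theta$.

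\begin{prop}\label{prop:series}
We have $\phi_0\in S^0$ and $\phi_{j,l}\in S^{j\beta}$. Moreover,
\begin{equation}\label{eq:ang}
r\,\Omega_0|h_0^{-1/2}|\lesssim r^{m-\beta}\quad\text{on }\mathcal N .
\end{equation}
\end{prop}

The proof uses an estimate for the linearization of \eqref{eq:AB},
\[
\mathcal JX=r^2D_yD_xX+\tfrac12r(D_xX-D_yX)-\Rm(B,X)A .
\]

\begin{lem}\label{lem:jacobi}
If $X$ is smooth on $\mathcal N$, $\nu>w_1$ and $|\mathcal JX|\lesssim r^{-\nu}$, then $|X|+r|D_xX|+r|D_yX|\lesssim r^{-\nu}$.
\end{lem}

\begin{proof}
Put $P=rD_xX$ and $Q=rD_yX$. Then
\begin{align*}
-rD_yP&=-\tfrac12(P+Q)-\Rm(B,X)A-\mathcal JX,\\
rD_xQ&=-\tfrac12(P+Q)+\Rm(A,X)B+\mathcal JX .
\end{align*}
Each curvature term has norm at most $w_1^2|X|$. Let $M_0(\tau)$ and $M_1(\tau)$ be the maxima of $|X|$ and of $\max(|P|,|Q|)$ on a slice of $\mathcal N$. Integrating along rays as in Proposition~\ref{prop:vel}, we obtain integral inequalities with nonnegative kernels. Their equality case is the system
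\[
\frac{dM_0}{d\tau}=M_1,\qquad \frac{dM_1}{d\tau}=w_1^2M_0+Ce^{\nu\tau},
\]
whose solutions are $O(e^{\nu\tau})$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:series}}

\textbf{Step 1: The leading term.} As in \eqref{eq:A1}, the quantity $A_i=r^iD_x^iA$ satisfies $-rD_yA_i=-(i+\frac12)A_i+O(1)$, by induction on $i$. So it is bounded, and likewise for $r^iD_y^iB$. Mixed derivatives are given by \eqref{eq:AB}. Thus covariant derivatives of $\gamma$ of order $i$ in $(x,y)$ are $O(r^{-i})$.

The vector fields $Z=\pa_x+\pa_y$ and $\pa_\theta$ annihilate $r$. Commuting $D_Z$ or $D_\theta$ with $\mathcal J$ therefore produces only curvature terms. These are linear in $(X,rD_xX,rD_yX)$, with coefficients linear in $\gamma_Z$ or $\gamma_\theta$ and their first $rD_x$ and $rD_y$ derivatives. We have $\mathcal J\gamma_\theta=0$ and $m>w_1$. By Lemma~\ref{lem:jacobi} and induction,
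\[
X=D_Z^iD_\theta^{n-1}\gamma_\theta\quad\text{satisfies}\quad |X|+r|D_xX|+r|D_yX|\lesssim r^{-i-mn}.
\]
The equation gives the remaining derivatives.

A constant unimodular change of frame is an isometry of $\mathbb H$ and preserves our norms, so we may assume that $\gamma$ is the identity at any given point. The covariant bounds then give componentwise bounds, and $h_0\in S^0$. Differentiating and integrating \eqref{eq:N} gives $\Omega_0\in S^0$. The same commutation argument shows that
\begin{equation}\label{eq:JS}
\mathcal JX\in S^\nu,\quad\nu>w_1\qquad\Longrightarrow\qquad X\in S^\nu .
\end{equation}

On $\mathcal N$ we have $N\asymp\Omega_0$. Along a ray $x=\mathrm{const}$, the eigenvalues of $\gamma^{-1}d\gamma/d\tau$ are $\pm|B|$. By \eqref{eq:N}, a constant covector $\zeta$ and a constant vector $\dot b$ therefore satisfy
\begin{equation}\label{eq:weights}
\begin{aligned}
\frac d{d\tau}\log(N|\zeta|_{h_0})&\le\tfrac14(1+|B|)(3-|B|),\\
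\frac d{d\tau}\log(|\dot b|_{h_0}/N)&\le\tfrac14(|B|+3)(|B|-1).
\end{aligned}
\end{equation}
The first inequality and \eqref{eq:rates} give \eqref{eq:ang}, because $1-\min(1,\beta)=m-\beta$.

\medskip
\textbf{Step 2: The linearized equations.} Write $\dot h=\dot R\gamma+r\dot\Gamma$, with $\dot\Gamma$ tangent to $\mathbb H$, and put $\zeta=r\Omega_0^{-2}h_0\,\pa_s\dot b$. Normalize the linearization of \eqref{eq:E} at $\phi_0$ so that its four equations have the leading terms
\[
r\,\pa_x\pa_y\dot R,\qquad \mathcal J\dot\Gamma,\qquad r\pa_y(\dot\Omega/\Omega_0),\qquad r\pa_y\zeta .
\]
The system is triangular. The second equation also contains derivatives of $\dot R/r$, and the third contains derivatives of $\dot R/r$ and $\dot\Gamma$. These are derivatives along $r\pa_x$ and $r\pa_y$, with coefficients in $S^0$. Suppose that the sources lie in $S^\nu$.

If $\nu>\max(1,w_1)$, two integrations along rays give $\dot R/r\in S^\nu$. Then \eqref{eq:JS} gives $\dot\Gamma\in S^\nu$, and one more integration gives $\dot\Omega/\Omega_0\in S^\nu$.

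If $\nu\ge\beta$, both rates in \eqref{eq:weights} are smaller than $\nu$, by \eqref{eq:rates}. Integrating along $x=\mathrm{const}$ gives first $\zeta\in S^\nu$ and then $\dot b\in S^\nu$.

In each integration, derivatives are estimated by commuting with $\pa_x$ and $\pa_\theta$ (with $Z$ and $\pa_\theta$ for $\dot R$) and then using the equation.

\medskip
\textbf{Step 3: The sources.} At a point $o\in\mathcal N$, introduce coordinates $(X^1,X^2,Y)$ by
\begin{equation}\label{eq:chart}
s=s_o+r_oX^1,\quad v=v_o+r_oX^2,\quad \theta=\theta_o+\Lambda_oY,\qquad \Lambda_o=\epsilon\,(r\Omega_0h_0^{-1/2})|_o .
\end{equation}
After division by the constant $(r\Omega_0)^2|_o$, the metric \eqref{eq:scaled} becomes
\[
4\hat\Omega^2dX^1dX^2+\hat h(dY-\hat b\,dX^2,\ dY-\hat b\,dX^2).
\]
Here $\hat\Omega,\hat h,\hat b$ are the components of $\Omega,h,b$ in the normalization that defines $\|\cdot\|$ at $o$. The Ricci tensor is a universal smooth function of their $2$-jets. By \eqref{eq:ang}, $\pa_Y$ is $\epsilon r_o^{-\beta}$ times a bounded, constant combination of the operators $r_o^m\pa_\theta$.

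Now take the coefficient of $\epsilon^j\log^l\epsilon$ in the vacuum equations. The term $\phi_{j,l}$ satisfies the system of Step~2. Its sources are sums of products of derivatives of the $\phi_{i,l'}$ with $i<j$, with coefficients in $S^0$. In each product, the orders $i$ and the number of $Y$-derivatives add up to $j$. By induction the sources lie in $S^{j\beta}$.

For $j\ge2$ we have $j\beta>\max(1,w_1)$, so Step~2 gives $\phi_{j,l}\in S^{j\beta}$. For $j=1$ it gives the bound for the $b$ component. It remains to treat the other two components for $j=1$.

\medskip
\textbf{Step 4: The first-order terms of $\Omega$ and $h$ vanish.} The Taylor series of $\gf$ in $\sqrt\delta$ at fixed $\rho$ is computed in \cite[\S\S3.2.4, 3.5]{J} by integrations in $v$ and $\rho$. The coefficients and integrating factors are integer powers of $\rho$. So each term of $(\Omega,\slashed k)$ is a finite sum of expressions $\delta^{j/2}\rho^n\log^l\rho$, with $n\in\mathbb Z$, times functions of $(v,\theta)$. Since $\delta^{j/2}\rho^n=\eta^j\xi^{2j+2n}$, no odd power of $\xi$ occurs.

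Consequently the coefficient of $\xi\log^l\xi$ in $(\Omega,\slashed k)$ vanishes to infinite order at $\eta=0$. It also vanishes on $v=0$, where the data are Minkowskian. For the largest $l$, it solves the homogeneous linearized system of \cite[\S4.3]{J}, since $V$ and the angular derivatives enter those equations only at order $\xi^2$. That singular Goursat problem has a unique solution vanishing rapidly at $\eta=0$ \cite[\S D.2]{J}, so the coefficient is zero. Descending in $l$ completes the proof. \qed

\section{Continuation as an exact solution}\label{sec:B}

\subsection{Setup and the approximate solution}

Put $v_2=1+\varsigma$ and $\eta_2=\eta_1+2\varsigma$, and extend $\kappa$ smoothly. The function $\kappa_*$ is continuous and decreasing, and $w$ is upper semicontinuous. So for small $\varsigma$, the inequality $\kappa<\kappa_*(w)$ holds on the compact set $\Sigma\cap\{v\le v_2,\ \eta\le\eta_2\}$. Cover this set by finitely many neighbourhoods $\mathcal N$, on each of which $\kappa\le\kappa_*(\bar w)-c$.

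Define
\[
\ft=Cv-\log\rho-\kappa^{-1}\log\digamma-\log(v_2-v)-\log(\eta_2-\eta-\varsigma v),\qquad \ft_1=\tfrac32\log(1/\delta)+C',
\]
and $\mathcal M^+=\{u\ge0,\ v\ge0,\ \ft\le\ft_1\}$. This is a compact set, on which $\ft$ is bounded below independently of $\delta$. For large $C'$ we have $D_\delta\subset\{\ft\le\ft_1-1\}$.

Where $\digamma\le1$, both $v$ and $\eta$ are bounded below, so $-\log\rho=\frac12\log(1/\delta)+O(1)$. It follows that $\digamma\gtrsim\delta^\kappa$ on $\{\ft\le\ft_1+1\}$. On its intersection with each $\mathcal N$, therefore,
\begin{equation}\label{eq:small}
\epsilon r^{-\beta}\lesssim\delta^{1/4-\kappa\beta}\le\delta^c .
\end{equation}
By Proposition~\ref{prop:series}, the $j$th term of \eqref{eq:series} is $O(\delta^{cj})$ in the charts \eqref{eq:chart}, with all derivatives. The same is clearly true on the part of $\{\digamma\le1\}$ outside the sets $\mathcal N$.

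Take a Borel sum of \eqref{eq:series} on $\{\digamma\le1\}$, using cutoffs in $\delta$. The series solves the equations formally, so by Taylor's theorem the Ricci tensor of the sum is $O(\delta^\infty)$ in these charts. On compact subsets of $\{0<\digamma\le1\}$, the sum differs from $\gf$ by $O(\delta^\infty)$. Glue the components of the two metrics with a cutoff on $\{\frac12\le\digamma\le1\}$.

We obtain a metric $\ga$ in double-null gauge with the short-pulse data. Its Ricci tensor is $O(\delta^\infty)$ and vanishes to infinite order on $u=0$ and $v=0$. It satisfies \eqref{eq:close}, because $\ell\asymp\delta^{3/4}r\Omega_0$ is the unit of length in the charts \eqref{eq:chart}. Finally, extend its components smoothly a short way into $u<0$ and $v<0$, preserving their bounds. The functions $u$ and $v$ remain optical.

\subsection{Uniform charts}

For $o\in\mathcal M^+$, evaluate at $o$ the numbers
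\[
\mu_1=\min(\digamma,\ \eta_2-\eta-\varsigma v),\qquad \mu_2=\min(\mu_1,\ v_2-v),\qquad c_o=\delta\rho\,\mu_1\mu_2\Omega^2 .
\]
Define a chart $\Phi_o$ on a ball of small fixed radius by
\[
\rho=\rho_oe^{-\mu_1X^1},\qquad v=v_o+\mu_2X^2,\qquad \theta=\theta_o+\Lambda Y,\qquad \Lambda=c_o^{1/2}(\rho^2\slashed k)^{-1/2}|_o .
\]

\begin{lem}\label{lem:charts}
The following are bounded in every $C^n$, uniformly in $o$ and small $\delta$: the metric $c_o^{-1}\Phi_o^*\ga$, its inverse, the function $\Phi_o^*\ft-\ft(o)$, and the transition maps. The constants $c_o$ of overlapping charts are comparable. The form $d\ft$ is uniformly timelike, and $|\Lambda|\lesssim\delta^c\digamma$.
\end{lem}

\begin{proof}
Near $\Sigma$, the chart $\Phi_o$ is \eqref{eq:chart} followed by bounded contractions of the coordinates. These multiply the normalized shift by a factor comparable to $\sqrt{\mu_2/\mu_1}\le1$. So the bounds on the metric and on $\Lambda$ follow from Proposition~\ref{prop:series} and \eqref{eq:small}.

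Away from $\Sigma$, Theorem~\ref{thm:J} shows that $\Omega^{\pm1}$, $\slashed k^{\pm1}$ and $V$ remain bounded under $\rho\pa_\rho$, $\pa_v$ and $\pa_\theta$. There $|\Lambda|\lesssim\xi\eta\lesssim\epsilon$, and the normalized shift is $O(|V|)$. This gives the same bounds.

The numbers $\mu_1,\mu_2,c_o$ vary by bounded factors on a chart. The angular transition maps are isometries between uniformly bounded metrics, up to such factors, so they are bounded too.

Finally, $\eta^2J'\ge\eta^2J/v\gtrsim1$ where $\digamma$ is small. Differentiating $\ft$, with $C$ large, we find
\[
\pa_{X^1}\ft\asymp1,\qquad \pa_{X^2}\ft\asymp1,\qquad \pa_Y\ft=O(\delta^c),
\]
and the higher derivatives are bounded. Hence $d\ft$ is uniformly timelike.
\end{proof}

From now on, all norms are taken in these charts. They differ from the coordinate norms by at most powers of $\delta$.

\subsection{Obtaining a solution in wave gauge}

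Following Rendall \cite{Re}, let $f$ equal $\Ric(\ga)$ for $u,v\ge0$ and zero elsewhere. Then $f$ is smooth and $O(\delta^\infty)$ in every $C^n$. Let $\mathcal Q(e)$ be the reduced Ricci tensor of $\ga+e$, in wave gauge with respect to $\ga$ \cite[Ch.~VI]{CB}. We solve
\[
\mathcal Q(e)-\mathcal Q(0)=-f,
\]
starting from $e=0$ below the minimum of $\ft$ on $\mathcal M^+$.

This equation is covariant, and it is invariant under a common constant rescaling of $\ga$ and $e$. By Lemma~\ref{lem:charts}, in each chart it is a quasilinear wave system for $c_o^{-1}\Phi_o^*e$ with uniformly bounded coefficients. It has the solution $e=0$ when $f=0$. By the domain of dependence property, $e=0$ wherever $u\le0$ or $v\le0$.

Choose $\Delta>0$ so small that the past of any $o$, back to the level $\ft(o)-\Delta$, lies well inside the chart $\Phi_o$. Fix $n\ge5$. Let $E_n(t)$ be the supremum, over the charts centred on $\{\ft=t\}$, of the $H^n\times H^{n-1}$ norm of the Cauchy data of $e$. The local theory extends the solution from $t$ to $t+\Delta$, with
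\begin{equation}\label{eq:step}
\sup_{t\le t'\le t+\Delta}E_n(t')\le C_n\big(E_n(t)+\|f\|_{C^n}\big),
\end{equation}
provided the right side is small. The local solutions agree on overlaps, by uniqueness.

We reach $\ft_1$ in $O(\log(1/\delta))$ steps, so the total loss is a factor $\delta^{-C_n'}$. Since $f=O(\delta^\infty)$, the smallness condition holds at every step once $\delta$ is small. Thus $e$ exists on $\mathcal M^+$, is smooth by persistence of regularity, and is $O(\delta^\infty)$ in every $C^n$.

The derivatives $\pa_\delta^je$ solve the linearized system. Their sources are derivatives of $f$, and products of lower derivatives of $e$ with polynomially bounded coefficients. So they are $O(\delta^\infty)$ as well.

On $\mathcal M^+$ we have $\mathcal Q(e)=0$. By the Bianchi identity, the gauge vector field solves a homogeneous linear wave equation there. It vanishes to infinite order on $u=0$ and $v=0$, so it is zero. Hence $g'=\ga+e$ is a vacuum metric on $\mathcal M^+$.

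\subsection{Returning to a double-null gauge}

We solve
\[
g'^{-1}(du',du')=g'^{-1}(dv',dv')=0,\qquad g'^{-1}(dv',d\theta')=0,
\]
with $(u',v',\theta')=(u,v,\theta)$ where $u\le0$ or $v\le0$. For $e=0$, the functions $(u,v,\theta)$ are a solution. In a chart, consider the normalized differences
\[
\frac{u'-u}{\rho_o\mu_1},\qquad \frac{v'-v}{\mu_2},\qquad \Lambda^{-1}(\theta'-\theta).
\]
They solve scalar first-order equations with uniformly bounded coefficients. The characteristics are null, hence uniformly transverse to the level sets of $\ft$. The method of characteristics gives \eqref{eq:step} for their $C^n$ norms, with $e$ as the source, and for $\theta'$ also $v'-v$. So the differences exist on $\mathcal M^+$ and are $O(\delta^\infty)$, with all derivatives, including those in $\delta$.

The map $(u',v',\theta')$ is therefore a diffeomorphism onto its image, and this image contains $D_\delta$. The map agrees with the identity to infinite order on the initial cones. The pushforward $g$ of $g'$ is a vacuum metric in double-null gauge with the short-pulse data, and $g-\ga=O(\delta^\infty)$. This proves the existence statement of Theorem~\ref{thm:B}, the comparison with $\gf$, and \eqref{eq:close}.

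In the charts \eqref{eq:chart}, the metric $g$ is within $O(\delta^c)$ of $\delta^{3/2}g_\theta$, with all derivatives. Hence
\[
\ell^4|\K(g)-\delta^{-3}\K(g_\theta)|\lesssim\delta^c .
\]
The last assertion of Theorem~\ref{thm:B} now follows from \eqref{eq:K}. \qed

\section{Singularity formation for polarized data}\label{sec:C}

\subsection{Preliminaries}

Suppose that $\T$ is polarized over a band. By uniqueness, $\gamma=\diag(e^{-P},e^P)$ there, in the orthonormal frame. In \S\ref{sec:lax} we may then take $\alpha=0$ and identify $d\gamma$ with $dP$, so that $\varpi$ is a closed real one-form. Stokes' theorem and \eqref{eq:edge} give $rP_x\to a(p)$ in $C_p$. Thus $w=|a|$ is continuous, and the convergence in Proposition~\ref{prop:vel} is locally uniform.

It follows that the rescalings of $g_\theta$, centred at points tending to $p$, converge on compact subsets of $\{r>0\}$ to
\begin{equation}\label{eq:polK}
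r^{(a^2-1)/2}(dz^2-dr^2)+r^{1+a}dY_1^2+r^{1-a}dY_2^2 .
\end{equation}
Here $a=a(p)$, and $Y_2$ is a multiple of $\varphi$. The convergence is smooth, since $\phi_0\in S^0$.

Regard $\psi$ and $a$ as functions of $x$. By Fubini's theorem, \eqref{eq:abel} inverts to
\[
\psi(x)=\int_0^x a(\lambda)(x-\lambda)^{-1/2}\,d\lambda .
\]
If $\psi(\cdot,\vartheta)\not\equiv0$ and $\psi(1,\vartheta)=0$, then $a$ must take both signs. By continuity it takes values in $(-1,0)$. This proves the last assertion of Theorem~\ref{thm:C}.

We use the following special case of the main theorem of \cite{FG}, with the time direction reversed.

\begin{thm}[Franco-Grisales]\label{thm:FG}
Fix a Kasner solution of $\Ric=df\otimes df$, $\Box f=0$ whose exponents are positive and distinct. There are a closed ball in one of its slices and an integer $n$ such that the following holds for all smooth data that are sufficiently $C^n$-close to the Kasner data near the ball.

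In the maximal development, the causal future of the centre lies in a region $(0,t_0]\times\mathbb B$, with $\mathbb B$ a compact ball. The slices $\{t\}\times\mathbb B$ are spacelike, with past unit normal $U$ and mean curvature $H$ with respect to $U$. As $t\to0$, uniformly on $\mathbb B$, we have $H\to\infty$, the functions $\Psi=Uf/H$ and $f+\Psi\log H$ converge, and
\[
H^{-4}|\Riem|^2\to4\sum_ip_i^2(1-p_i)^2+4\sum_{i<j}p_i^2p_j^2,\qquad H^{-4}|\Ric|^2\to\Psi_0^4 .
\]
Here $\Psi_0=\lim\Psi$, and the $p_i$ are continuous, positive and everywhere distinct functions on $\mathbb B$ with $\sum p_i=\sum p_i^2+\Psi_0^2=1$.
\end{thm}

The hypotheses in \cite{FG} are bounds on the expansion-normalized data and on $dH$, strict inequalities for the exponents, and largeness of $H$. They hold with room to spare on any Kasner slice close enough to the singularity, where the normalized data are constant and $dH=0$. They therefore hold for nearby data.

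\subsection{The proof of Theorem~\ref{thm:C}}

By Lemma~\ref{lem:charts}, a causal curve in $D_\delta$ moves by $O(\delta^c\log(1/\delta))$ in $\theta$. So the past of any point near $p$ lies over the band. By uniqueness, $\pa_\varphi$ is a Killing field of $g$ near $p$, and $\varphi\mapsto-\varphi$ is an isometry.

After constant rescalings of $g$ and $\varphi$, we can thus write $g=G_1$, where
\[
G_\sigma=e^{-2\sigma\chi}g_3+e^{2\sigma\chi}dY_2^2 .
\]
The three-dimensional metric $g_3$ and the function $\chi$ satisfy $\Ric(g_3)=2\,d\chi\otimes d\chi$ and $\Box_{g_3}\chi=0$. For any such pair, the warped product formulas give
\[
\Ric(G_\sigma)=2(1-\sigma^2)\,d\chi\otimes d\chi,\qquad\Box_{G_\sigma}\chi=0 .
\]
They also give the Weyl tensor $W_\sigma$. If $E$ is the unit vector along $\pa_{Y_2}$, then
\[
W_\sigma(E,\cdot,E,\cdot)=\pm\big(\sigma\nabla^2\chi+(1+2\sigma^2)(d\chi\otimes d\chi)^\circ\big),
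\]
where the Hessian and the tracefree part $^\circ$ refer to $g_3$. Components with exactly one index along $E$ vanish by the reflection symmetry. Hence
\[
|W_\sigma|^2=8e^{4\sigma\chi}\,\big|\sigma\nabla^2\chi+(1+2\sigma^2)(d\chi\otimes d\chi)^\circ\big|^2_{g_3}.
\]
The tensor on the right for $\sigma=\frac12$ is half of the tensor for $\sigma=1$. Therefore
\begin{equation}\label{eq:weyl}
\K(G_1)=4e^{2\chi}\,|W_{1/2}|^2 .
\end{equation}

The metric $G_{1/2}$ solves the Einstein--scalar field equations with $f=\sqrt{3/2}\,\chi$. Put $k=1-a$. If $G_1$ is \eqref{eq:polK}, then $e^{2\chi}=r^k$, and $G_{1/2}$ is a Kasner solution with exponents
\[
\frac{(k(k-1),\ 4-k,\ k)}{k^2-k+4}.
\]
These are positive and distinct exactly when $k\in(1,4)\setminus\{2\}$, which is our hypothesis.

Choose a rescaling centred close enough to $p$, and then take $\delta$ small. By Theorem~\ref{thm:B} and \eqref{eq:polK}, the pair $(g_3,\chi)$ is as close as we like to this Kasner solution near a spacelike disc $\mathcal D$. We take $\mathcal D$ so that $\mathcal D\times\mathbb R$ contains the ball of Theorem~\ref{thm:FG}. That theorem then applies to the data induced by $G_{1/2}$ on $\mathcal D\times\mathbb R$.

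The translations and reflections in $Y_2$ extend to the maximal development of these data. The function $\log|\pa_{Y_2}|^2-\chi$ solves the wave equation with zero data, so it vanishes. The development thus has the form $G_{1/2}$, on a product $M_3\times\mathbb R$. The corresponding metric $G_1$ on $M_3\times S^1$ is a development of the vacuum data on $\mathcal D\times S^1$. It therefore embeds in the maximal development of the short-pulse data.

Since the Ricci tensor of $G_{1/2}$ has rank at most one, $|W_{1/2}|^2=|\Riem|^2-\frac53|\Ric|^2$. Theorem~\ref{thm:FG} gives
\[
H^{-4}|W_{1/2}|^2\to8\sum_i\Big(p_i(1-p_i)-\tfrac13\Psi_0^2\Big)^2 .
\]
The limit is positive, because $p_1(1-p_1)-p_2(1-p_2)=(p_1-p_2)p_3\ne0$. Also $\Psi_0^2<\frac23$, and $f=-\Psi\log H+O(1)$, so $e^{2\chi}\gtrsim H^{-4/3}$ for small $t$. By \eqref{eq:weyl},
\[
\K(G_1)\gtrsim H^{8/3}\to\infty .
\]

Let $o$ lie over the centre of $\mathcal D$, and take a future inextendible timelike curve from $o$ in $M_3\times S^1$. Its projection to $M_3$ is an inextendible timelike curve, which lifts to one for $G_{1/2}$. Along the lift $t\to0$, so $\K(G_1)\to\infty$ along the original curve. In particular the curve cannot be continued in any larger smooth spacetime.

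Finally, $\mathcal D\times S^1$ is close to a contracting slice of \eqref{eq:polK}, so its mean curvature for $G_1$ is bounded away from zero. By Hawking's theorem, future timelike curves in its development have bounded length. \qed

\subsection{Sharpness of the exponent}

\begin{prop}\label{prop:sharp}
For each $w\in[0,1)$ there are $\T$ and $p\in\Sigma$ with $w(p)=w$ and the following property. If $\kappa\ge\kappa_*(w)$ near $p$, then no vacuum metric satisfies \eqref{eq:close} near $p$ for $n\le2$, whatever the value of $c>0$.
\end{prop}

\begin{proof}
Take $\psi=\psi_1(v)\psi_2(\vartheta)$ over a band. Let $\psi_1=v$ near $v=0$ and $\psi_1(1)=0$, and let $\psi_2$ be positive with nonzero derivative. Then $a=1$ for small $v$, and $a$ also takes negative values. So there is $p$ with $a(p)=w$, and $\pa_\vartheta J\ne0$ there.

By uniqueness, $P$ and $\Omega_0$ depend only on $v$ and $s/\psi_2$. Their $\vartheta$-derivatives are thus expressed through $s$-derivatives, whose behaviour in $C_p$ is given by \eqref{eq:vel} and \eqref{eq:N}. To leading order, $\pa_\vartheta$ acts as $-(\pa_\vartheta J)\pa_r$ on the powers of $r$ in \eqref{eq:polK}.

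Let $E$ be the unit vector along $\pa_\varphi$. Then $\Ric(g_0)(E,E)=-\Box_{g_0}\log|\pa_\varphi|$. The terms with $s$- and $v$-derivatives cancel by \eqref{eq:E1}. With $\beta=\frac14(1+w)(3-w)$, the remaining term gives, in $C_p$,
\[
\delta^{3/2}r^2\Omega_0^2\,\Ric(g_0)(E,E)=\frac{\epsilon^2\Omega_0^2}{re^{-P}}\Big(\beta(1-w)(\pa_\vartheta J)^2+o(1)\Big)=\delta^{1/2}r^{-2\beta+o(1)} .
\]
Take $r=\delta^{\kappa'}$ with $\kappa'<\kappa_*(w)=1/(4\beta)$. There $\ell^2|\Riem(g_0)|$ is bounded, by Proposition~\ref{prop:series}. If a vacuum metric satisfied \eqref{eq:close}, we would have $\ell^2|\Ric(g_0)|\lesssim\delta^c$. This would give $c\le\frac12-2\beta\kappa'$, which fails when $\kappa'$ is close to $\kappa_*(w)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AG} G.~A. Alekseev and J.~B. Griffiths, \emph{Solving the characteristic initial-value problem for colliding plane gravitational and electromagnetic waves}, Phys. Rev. Lett. 87 (2001), 221101.
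\bibitem{AF} S. Alexakis and G. Fournodavlos, \emph{Stable space-like singularity formation for axi-symmetric and polarized near-Schwarzschild black hole interiors}, arXiv:2004.00692.
\bibitem{AL} X. An and J. Luk, \emph{Trapped surfaces in vacuum arising dynamically from mild incoming radiation}, Adv. Theor. Math. Phys. 21 (2017), 1--120.
\bibitem{BKL} V.~A. Belinskii, I.~M. Khalatnikov and E.~M. Lifshitz, \emph{Oscillatory approach to a singular point in the relativistic cosmology}, Adv. Phys. 19 (1970), 525--573.
\bibitem{BZ} V.~A. Belinskii and V.~E. Zakharov, \emph{Integration of the Einstein equations by means of the inverse scattering problem technique and construction of exact soliton solutions}, Sov. Phys. JETP 48 (1978), 985--994.
\bibitem{BOZ} F. Beyer, T.~A. Oliynyk and W. Zheng, \emph{Localized past stability of the subcritical Kasner-scalar field spacetimes}, arXiv:2502.09210.
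\bibitem{Bu} H.~A. Buchdahl, \emph{Reciprocal static metrics and scalar fields in the general theory of relativity}, Phys. Rev. 115 (1959), 1325--1328.
\bibitem{CK} X. Chen and S. Klainerman, \emph{Formation of trapped surfaces from spacelike initial data}, arXiv:2607.11236.
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.
\bibitem{C} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity}, European Mathematical Society, 2009.
\bibitem{D} K. Dong, \emph{The past stability of Kasner singularities for the $(3+1)$-dimensional Einstein vacuum spacetime under polarized $U(1)$-symmetry}, arXiv:2601.06957.
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, \emph{Stable big bang formation for Einstein's equations: the complete sub-critical regime}, J. Amer. Math. Soc. 36 (2023), 827--916.
\bibitem{FG} A. Franco-Grisales, \emph{Localized formation of quiescent big bang singularities}, arXiv:2604.02104.
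\bibitem{HE} I. Hauser and F.~J. Ernst, \emph{Initial value problem for colliding gravitational plane waves. III}, J. Math. Phys. 31 (1990), 871--881.
\bibitem{J} E.~Y. Jaffe, \emph{Asymptotic description of the formation of black holes from short-pulse data}, Ph.D. thesis, MIT, 2020, arXiv:2003.05985.
\bibitem{KU} C. Kehle and R. Unger, \emph{Event horizon gluing and black hole formation in vacuum: the very slowly rotating case}, Adv. Math. 452 (2024).
\bibitem{LM} J. Lenells and J. Mauersberger, \emph{The hyperbolic Ernst equation in a triangular domain}, arXiv:1808.08365.
\bibitem{Li} J. Li, \emph{Outer trapped surface formation from gravitational waves collision}, arXiv:2610.26320.
\bibitem{Luk} J. Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, Int. Math. Res. Not. 2012, 4625--4678.
\bibitem{RT} M. Reiterer and E. Trubowitz, \emph{Strongly focused gravitational waves}, Comm. Math. Phys. 307 (2011), 275--313; longer version arXiv:0906.3812v1.
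\bibitem{Re} A.~D. Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. R. Soc. Lond. A 427 (1990), 221--239.
\bibitem{Ri} H. Ringstr\"om, \emph{Existence of an asymptotic velocity and implications for the asymptotic behavior in the direction of the singularity in $T^3$-Gowdy}, Comm. Pure Appl. Math. 59 (2006), 977--1041.
\bibitem{Y} U. Yurtsever, \emph{Structure of the singularities produced by colliding plane waves}, Phys. Rev. D 38 (1988), 1706--1730.
\end{thebibliography}

\end{document}
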